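\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\title[Left algebraic division rings]{Left algebraic division rings,\\ with and without a bound on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{division rings, left algebraicity, Kurosh's problem, noetherian domains, free subalgebras}
\subjclass[2020]{16K40, 16K20, 16P40, 16R20}

\begin{document}

\begin{abstract}
Bell, Drensky and Sharifi proved that a division ring $D$ which is left algebraic of bounded degree $d$ over a subfield has dimension at most $d^2$ over its center $Z(D)$. We extend this in two directions. First, we replace the subfield by an arbitrary division subring $K$ and obtain the sharp conclusion that $[D:K]\le d$ or $[D:Z(D)]\le d^2$. Second, we drop the bound on the degree: if $D$ is finitely generated over an uncountable center and is left algebraic over a subfield of finite transcendence degree, then $D$ is algebraic over its center. Over uncountable fields this answers a question of Bell, Drensky and Sharifi on noetherian domains. Together with work of Bell and Rogalski, it proves the free subalgebra conjecture for quotient division algebras of countably generated noetherian domains over $\mathbb C$.
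\end{abstract}
\maketitle

\section{Introduction}

Kurosh's problem for division rings asks whether a division ring that is finitely generated and algebraic over its center must be finite-dimensional over it. By theorems of Jacobson \cite{J2} and Kaplansky \cite{K}, the answer is positive when the degrees of the elements are bounded. Counterexamples of unbounded degree are constructed in the recent preprints \cite{O,Kh}; their centers are countable. Here we study what happens when the coefficients of the equations need not be central.

\begin{defn}
Let $K$ be a division subring of a division ring $D$. We write $[D:K]$ for the dimension of $D$ as a left $K$-vector space. For $x\in D$ we write $\deg_K(x)$ for the dimension of $\sum_{i\ge0}Kx^i$. Both take values in $\mathbb N\cup\{\infty\}$. A subset of $D$ is \emph{left algebraic} over $K$ if $\deg_K$ is finite on it, and is left algebraic \emph{of bounded degree $d$} if $\deg_K\le d$ on it.
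\end{defn}

Bell, Drensky and Sharifi \cite[Theorem 1.3]{BDS} proved the following theorem for $G=D^*$, using a refinement of Shirshov's theorem. It was extended to the terms of the derived series of $D^*$ in \cite{HTB}, and to the form given here by Bien, Hai and Trang.

\begin{thm}[\cite{BDS,BHT}]\label{thm:old}
Let $G$ be $D^*$ or a non-central normal subgroup of $D^*$. If $G$ is left algebraic of bounded degree $d$ over a subfield of $D$, then $[D:Z(D)]\le d^2$.
\end{thm}

This theorem assumes that the coefficients commute with each other and that the degrees are bounded. Our first result removes the first assumption.

\begin{thm}\label{thm:bounded}
Let $K$ be any division subring of $D$, and let $G$ be $D^*$ or a non-central normal subgroup of $D^*$. If $G$ is left algebraic of bounded degree $d$ over $K$, then
\[
[D:K]\le d\qquad\text{or}\qquad [D:Z(D)]\le d^2 .
\]
Moreover, whenever $Z(D)\subseteq K$ we have
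\[
\sup_{x\in G}\deg_K(x)=\min\left\{[D:K],\sqrt{[D:Z(D)]}\right\}.
\]
\end{thm}

The formula shows that both bounds are optimal. If $K$ is commutative and $[D:K]\le d$, then $D$ embeds in a matrix ring of size at most $d$ over $K$, and so $[D:Z(D)]\le d^2$ by the theorems of Amitsur--Levitzki and Kaplansky. Thus Theorem \ref{thm:bounded} contains Theorem \ref{thm:old}. It also gives a primitive element theorem: if $[D:Z(D)]=\infty$ and $[D:K]=n<\infty$, then $D=K+Kx+\cdots+Kx^{n-1}$ for some $x$.

Our main result removes the bound on the degrees.

\begin{thm}\label{thm:main}
Let $D$ be a division ring with uncountable center $k$, finitely generated as a division $k$-algebra. Suppose that $D$ is left algebraic over a subfield $K\supseteq k$ of finite transcendence degree over $k$. Then $D$ is algebraic over $k$. If in addition $K$ is a maximal subfield of $D$ and is finitely generated over $k$, then $[D:k]<\infty$.
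\end{thm}

There is no restriction on the characteristic. The case $K=k$ shows that one cannot conclude $[D:k]<\infty$ in the first assertion without solving Kurosh's problem over uncountable fields. Finite generation is needed. Indeed, consider the complex quantum torus on $x$ and commuting variables $y_1,y_2,\ldots$, with $xy_n=e^{2\pi i/2^n}y_nx$. Its quotient division ring $D$ is left algebraic over $Z(D)(x)$, although $x$ is transcendental over $Z(D)$; see \cite[\S4]{Kh}.

Problem (2) of \cite{BDS} asks whether the quotient division algebra of a finitely generated noetherian non-PI domain over an algebraically closed field can be left algebraic over a subfield. When the field is uncountable, it cannot.

\begin{cor}\label{cor:noeth}
Let $A$ be a countably generated noetherian domain over an uncountable algebraically closed field $k$. Suppose that its quotient division algebra $Q(A)$ is left algebraic over some subfield. Then $Q(A)$ is locally PI. If $A$ is finitely generated, then $Q(A)$ is finite-dimensional over its center.
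\end{cor}

The free subalgebra conjecture of Makar-Limanov \cite{ML} and Stafford, as formulated in \cite{BR}, predicts that a division algebra which is not locally PI contains a free algebra on two generators. A counterexample to Kurosh's problem contains no such subalgebra, so some hypothesis is required. Over uncountable algebraically closed fields, Bell and Rogalski \cite{BR} proved the conjecture for quotients of affine domains of Gelfand--Kirillov dimension less than $3$. For noetherian domains in characteristic zero, they showed that left algebraicity is the only possible obstruction. Combining their criteria with Theorem \ref{thm:main} gives the following.

\begin{cor}\label{cor:free}
Let $k$ be an uncountable field of characteristic zero.
\begin{enumerate}[\rm (a)]
\item If $k$ is algebraically closed and $A$ is a countably generated noetherian domain over $k$, then $Q(A)$ is locally PI or contains a free $k$-algebra on two generators.
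\item Let $D$ be a finitely generated division $k$-algebra in which every subfield containing $k$ has finite transcendence degree over $k$. Then $D$ is algebraic over its center or contains a free $k$-algebra on two generators.
\end{enumerate}
\end{cor}

Part (b) applies to $Q(A)$ for every affine domain $A$ of finite Gelfand--Kirillov dimension, since that dimension bounds the transcendence degrees of the subfields of $Q(A)$ \cite{Z}.

Both proofs treat right multiplication by an element of $D$ as a $K$-linear operator, as in the last step of \cite{BDS} and in \cite[\S3]{BR}. For Theorem \ref{thm:main} we perturb a suitable element $c\in K$ to $c+t_1x_1+\cdots+t_mx_m$ with $x_j\in D$. The eigenvalues of this family lie on algebraic hypersurfaces. We show that, up to conjugacy over $K$, only one of these passes through the eigenvalue $c$ at $t_1=\cdots=t_m=0$. Using the density theorem, we then arrange that one hypersurface passes through all the eigenvalues of $c$ on some simple module. There are therefore only finitely many of them, and this forces $c$ to be algebraic over the center. None of our proofs uses \cite{O} or \cite{Kh}.

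\section{Modules over polynomial rings}

In this section we collect the module theory that we need. All indeterminates are central, and \emph{monic} means monic in $\lambda$.

Let $K$ be a division subring of $D$ and let $x\in D$. We denote by $D_x$ the left $K[\lambda]$-module $D$ with action $(\sum a_i\lambda^i)\cdot v=\sum a_ivx^i$. For $v\ne0$, right multiplication by $v^{-1}$ gives
\begin{equation}\label{eq:cyclic}
\dim_K K[\lambda]\cdot v=\deg_K(vxv^{-1}).
\end{equation}
Hence $D$ is left algebraic over $K$ if and only if every $D_x$ is torsion, that is, every right multiplication is a locally finite $K$-linear operator. An injective operator on a finite-dimensional space is bijective, so we also have:
\begin{equation}\label{eq:stable}
\text{\emph{a subspace stable under an invertible locally finite operator is stable under its inverse.}}
\end{equation}

We use the following form of the structure theorem for modules over a principal ideal domain.

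\begin{thm}[Jacobson, Teichm\"uller; see {\cite[Chapter 3]{J1}}]\label{thm:JT}
Let $K$ be a division ring and let $R=K[\lambda]$. Every nonzero finitely generated torsion left $R$-module is isomorphic to $R/Re_1\oplus\cdots\oplus R/Re_s$, where the $e_i$ are nonzero and $Re_jR\subseteq Re_i$ for $i<j$.
\end{thm}

The next lemma is a relative of Kaplansky's lemma on locally algebraic operators and of Amitsur's lemma on locally linearly dependent operators \cite{A2}.

\begin{lem}\label{lem:central}
Let $K$ be a division ring and let $M$ be a left $K[\lambda]$-module whose cyclic submodules have dimension at most $d$ over $K$.
\begin{enumerate}[\rm (a)]
\item If $\dim_KM<\infty$, there is a nonzero $h\in Z(K)[\lambda]$ with $\deg h+\dim_K hM\le d$.
\item In any case, there is a nonzero $h\in Z(K)[\lambda]$ with $\deg h\le d$ and $\dim_K hM<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume $M\neq0$ and decompose it as in Theorem \ref{thm:JT}. The two-sided ideal $Re_sR$ equals $Rh$ for a monic $h\in Z(K)[\lambda]$. This $h$ kills the first $s-1$ summands, so $hM\cong Rh/Re_s$. Thus $\deg h+\dim_KhM=\deg e_s\le d$.

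(b) Suppose not, and let $H$ be the finite-dimensional $Z(K)$-space of polynomials in $Z(K)[\lambda]$ of degree at most $d$. Fix a finite-dimensional submodule $N$ of $M$. As $N'$ runs over the finite-dimensional submodules containing $N$, the subspaces $\{h\in H: hN'\subseteq N\}$ form a downward directed family with zero intersection. So one of them is zero.

We can therefore find finite-dimensional submodules $0=N_0\subset N_1\subset\cdots\subset N_{d+1}$ such that no nonzero $h\in H$ kills any $N_{i+1}/N_i$. Every nonzero $h\in H$ then has rank at least $d+1$ on $N_{d+1}$. This contradicts (a).
\end{proof}

Let $E$ be a division ring, let $Q$ be a free left $E[t]$-module, and let $N$ be a finitely generated submodule. The \emph{saturation} of $N$ is the submodule
\[
\widetilde N=\{w\in Q: pw\in N\text{ for some nonzero }p\in E[t]\}.
\]
It lies in a summand of $Q$ spanned by finitely many basis vectors, and finitely generated torsion-free $E[t]$-modules are free. Hence $\widetilde N$ is free of finite rank and $Q/\widetilde N$ is free.

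\begin{lem}\label{lem:special}
Let $L$ be a field and let $Q$ be an $L[t,\lambda]$-module that is free over $L[t]$. Suppose that a monic irreducible $f\in L[t,\lambda]$ kills a nonzero element of $Q$, and let $\beta\in L$ satisfy $f(0,\beta)=0$. Then there is $v\in Q\setminus tQ$ with $fv=0$ and $(\lambda-\beta)v\in tQ$.
\end{lem}

\begin{proof}
Let $fw=0$ with $w\ne0$, and let $\widetilde N$ be the saturation of $L[t,\lambda]w$. It is stable under $\lambda$ and killed by $f$, and $L(t)\otimes_{L[t]}\widetilde N\cong L(t)[\lambda]/(f)$. So the characteristic polynomial of $\lambda$ on $\widetilde N$ is $f$. It follows that $\beta$ is an eigenvalue of $\lambda$ on $\widetilde N/t\widetilde N$, and this space embeds in $Q/tQ$.
\end{proof}

\section{Proof of Theorem \ref{thm:bounded}}

In this section $K$ is an arbitrary division subring of $D$, and $k=Z(D)$. We fix $x\in D$ and put $n=[D:K]$ and $e=\deg_k(x)$. We first bound from below the ranks that occur in Lemma \ref{lem:central}.

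\begin{lem}\label{lem:rank}
Let $h\in Z(K)[\lambda]$ be nonzero of degree $m<e$, and suppose that $hD_x$ is finite-dimensional over $K$. Then $n<\infty$ and $\dim_KhD_x\ge n(1-m/e)$, where $m/\infty=0$.
\end{lem}

\begin{proof}
Let $L$ be the field generated by $k$ and $Z(K)$. The simple ring $\Lambda=L\otimes_kD$ acts $K$-linearly on $D$ from the right, by $v(a\otimes b)=avb$. Write $h=\sum h_i\lambda^i$ and put $\varphi=\sum h_i\otimes x^i$. Then $hD_x=D\varphi$, and $\varphi\ne0$ because $m<e$. The elements of $\Lambda$ of finite rank thus form a nonzero ideal. So the identity has finite rank, which means that $n<\infty$.

Evaluation on a $K$-basis of $D$ embeds $\Lambda$ in $D^n$ as a right $D$-space. Hence $\ell=[L:k]$ is finite and $\Lambda$ is simple artinian. Write $\Lambda\varphi=\Lambda\varepsilon$ with $\varepsilon$ idempotent, so that $D\varphi=D\varepsilon$. Both $\varepsilon$ and $1$ are sums of orthogonal primitive idempotents, and all primitive idempotents of $\Lambda$ are conjugate. Taking left dimensions, we get
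\[
\frac{\dim_KD\varphi}{n}=\frac{\dim_D\Lambda\varphi}{\ell}.
\]
Let $C=L\otimes_kk(x)$. Since $\Lambda\cong D\otimes_{k(x)}C$, we have $\dim_D\Lambda/\Lambda\varphi=\dim_{k(x)}C/C\varphi$. If $e=\infty$, then $C$ is a field and this dimension is zero. If $e<\infty$, then $C/C\varphi$ is a quotient of $L[\lambda]/(h)$, so its dimension over $k(x)$ is at most $\ell m/e$. In both cases the inequality follows.
\end{proof}

\begin{prop}\label{prop:class}
We have $\sup_{v\in D^*}\deg_K(vxv^{-1})\ge\min\{n,e\}$, with equality if $k\subseteq K$.
\end{prop}

\begin{proof}
Let $d$ be the supremum. To prove the inequality we may assume that $d<e$. By \eqref{eq:cyclic}, Lemma \ref{lem:central} applies to $D_x$. Part (b) of that lemma and Lemma \ref{lem:rank} give $n<\infty$. Part (a) and Lemma \ref{lem:rank} then give an integer $m$ with $0\le m<e$ and
\[
d\ge m+n(1-m/e).
\]
The right side is at least $n$ if $e=\infty$, and otherwise it is a convex combination of $e$ and $n$. So $d\ge\min\{n,e\}$. If $k\subseteq K$, the reverse inequality is clear.
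\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Suppose that $G$ is left algebraic of bounded degree $d$ over $K$ and that $[D:K]>d$. As $G$ is closed under conjugation, Proposition \ref{prop:class} gives $\deg_k(x)\le d$ for all $x\in G$. The case of Theorem \ref{thm:old} in which the subfield is the center \cite[Theorem 4.1]{BHT} now gives $[D:k]\le d^2$.

This also proves that the supremum in the formula is at least the minimum. Conversely, if $k\subseteq K$, then every $x\in D$ satisfies $\deg_K(x)\le[D:K]$ and $\deg_K(x)\le\deg_k(x)\le\sqrt{[D:k]}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The proof has four steps. We show that left algebraicity survives the adjunction of indeterminates. We then prove a uniqueness statement for perturbed eigenvalues. Next we use it to find a simple module on which $K$ has finitely many weights. Finally we bound the Jordan blocks on that module.

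We write $T=\{t_1,\ldots,t_m\}$, and we let $D(T)$ be the quotient division ring of $D[T]$. The first step is a version of Amitsur's argument for uncountable fields \cite{A1}. It rests on the following fact, which one proves by choosing one coordinate at a time: if $k$ is uncountable, then for countably many nonzero polynomials in $T$ over an extension field of $k$, there is a point of $k^m$ at which none of them vanishes.

\begin{lem}\label{lem:generic}
Let $D$ be a finitely generated division algebra over an uncountable field $k$, left algebraic over a subfield $K\supseteq k$. Then:
\begin{enumerate}[\rm (a)]
\item $D$ has at most countable dimension as a left $K$-space;
\item every element of $D(T)$ has the form $p^{-1}w$ with $0\ne p\in K[T]$ and $w\in D[T]$;
\item $D(T)$ is left algebraic over $K(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $A$ be a finitely generated $k$-subalgebra that generates $D$ as a division ring. By \eqref{eq:stable}, the elements $x$ with $KAx\subseteq KA$ form a division ring, and it contains $A$. So $KA=D$.

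(b) Let $u_1,u_2,\ldots$ be a left $K$-basis of $D$. It is also a $K[T]$-basis of $D[T]$. Write the given element as $hg^{-1}$ with $g,h\in D[T]$. Suppose that $h,u_1g,\ldots,u_ng$ are linearly independent over $K[T]$ for every $n$. For each $n$ choose a nonzero maximal minor of their coordinate matrix, and then choose $\tau\in k^m$ at which none of these minors vanishes. The elements $h(\tau),u_1g(\tau),u_2g(\tau),\ldots$ are then linearly independent over $K$. So $g(\tau)\neq0$ and $h(\tau)\notin Dg(\tau)$, which is absurd.

Hence there is a nontrivial relation $ph=(\sum p_iu_i)g$ with $p,p_i\in K[T]$. Here $p\ne0$ because $D[T]$ is a domain, and (b) follows.

(c) Let $X\in D(T)$. Applying (b) to $(\lambda-X)^{-1}\in D(T,\lambda)$ gives a nonzero $p=\sum p_i\lambda^i\in K[T][\lambda]$ lying in $D(T)[\lambda](\lambda-X)$. Then $\sum p_iX^i=0$.
\end{proof}

The next lemma is the key to the proof. We write $(\ad a)(y)=ay-ya$. Given a subfield $L$ of a division ring $\Delta$, we call $c\in L$ \emph{separating} if each $y\in\Delta$ that is killed by a power of $\ad c$ is, for every $a\in L$, also killed by a power of $\ad a$.

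\begin{lem}\label{lem:unique}
Let $\Delta$ be a division ring that is left algebraic over a subfield $L$, let $c\in L$ be separating, and let $x\in\Delta$. Make $\Delta[t]$ a left $\Delta[t,\lambda]$-module by letting $\lambda$ act as right multiplication by $c+tx$. Suppose that $f,g\in L[t,\lambda]$ are monic and irreducible, that each kills a nonzero element of $\Delta[t]$, and that $f(0,c)=g(0,c)=0$. Then $f=g$.
\end{lem}

\begin{proof}
Let $B$ be the set of elements of $\Delta$ killed by a power of $\ad c$. By the Leibniz rule it is a ring containing $L$, and so it is a division ring by \eqref{eq:stable}. It is also the $(\lambda-c)$-primary component of the torsion $L[\lambda]$-module $\Delta_c$.

Let $h=\sum h_{ij}t^i\lambda^j\in L[t,\lambda]$. Since $c$ is separating, $\ad h=\sum t^i\lambda^j\ad h_{ij}$ is a sum of commuting locally nilpotent operators on $B[t,\lambda]$. Given $b\in B[t,\lambda]$, we thus have $(\ad h)^n(b)=0$ for some $n$. Expanding this gives $h^nb\in B[t,\lambda]h$. Consequently, for $w\in\Delta[t]$,
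\begin{equation}\label{eq:primary}
\text{if $h\cdot w=0$, then every element of $B[t,\lambda]\cdot w$ is killed by a power of $h$.}
\end{equation}

By Lemma \ref{lem:special} there is $v\in\Delta[t]$ such that $f\cdot v=0$, $v(0)\neq0$ and $v(0)c=cv(0)$. The module $N=B[t,\lambda]\cdot v$ is finitely generated over $B[t]$ because $f$ is monic. Let $\widetilde N$ be its saturation in the free $B[t]$-module $\Delta[t]$. Then $\widetilde N$ is stable under $\lambda$, and $Q=\Delta[t]/\widetilde N$ is free over $B[t]$, hence over $L[t]$.

The image of $\widetilde N$ modulo $t$ contains $Bv(0)=B$. So $Q/tQ$ is a quotient of $\Delta_c/B$, which is a torsion module with no $(\lambda-c)$-primary component. Thus $\lambda-c$ is injective on $Q/tQ$. By Lemma \ref{lem:special}, $g$ kills no nonzero element of $Q$.

Now take $0\ne w\in\Delta[t]$ with $g\cdot w=0$. By the last paragraph $w\in\widetilde N$, so $0\ne pw\in N$ for some $p\in B[t]$. By \eqref{eq:primary}, $pw$ is killed both by a power of $f$ and by a power of $g$. If $f\ne g$, these powers are coprime in $L(t)[\lambda]$. Then $pw$ is killed by a nonzero element of $L[t]$, which is impossible.
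\end{proof}

Until the end of the proof of Theorem \ref{thm:main}, we let $D$ be a division ring with uncountable center $k$, generated as a division $k$-algebra by a finite set $Y$ containing $1$. We suppose that $D$ is left algebraic over a purely transcendental extension $K=k(c_1,\ldots,c_r)$ of $k$ of transcendence degree $r\ge1$. Our aim is to reach a contradiction.

Let $F$ be an algebraic closure of $K$, and let $R$ be the simple ring $F\otimes_kD$. By a \emph{module} we now mean a right $R$-module, with $F$ written on the left and $D$ on the right. Thus for $a\in K$ the vectors $av$ and $va$ are in general different. We denote the operator $v\mapsto vx$ by $\rho(x)$.

The module $W=F\otimes_KD$ is cyclic and has at most countable dimension over $F$, and each $\rho(x)$ is locally finite on it. Let $\mathcal V$ be the nonempty class of modules isomorphic to simple quotients of $W$. A simple module belongs to $\mathcal V$ if and only if it contains a vector $v\ne0$ with $va=av$ for all $a\in K$.

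Let $V$ be any quotient of $W$. The operators $\rho(c_i)$ commute and are locally finite. By \eqref{eq:stable}, $V$ is therefore a union of finite-dimensional subspaces stable under $\rho(K)$. Triangularizing $\rho(K)$ on these subspaces gives
\[
V=\bigoplus_\alpha V_\alpha,
\]
where $\alpha$ runs over the $k$-embeddings $K\to F$, and $\rho(a)-\alpha(a)$ is locally nilpotent on $V_\alpha$ for every $a\in K$. We call $\alpha$ a \emph{weight} of $V$ if $V_\alpha\ne0$. Note that $V_\alpha$ is the image of $W_\alpha$, and that the inclusion $\iota:K\to F$ is a weight of every member of $\mathcal V$.

Since $W$ has only countably many weights and $k$ is uncountable, we can fix a nonzero $c\in kc_1+\cdots+kc_r$ on which the weights of $W$ take pairwise distinct values. For each weight $\alpha$ of $V$, the space $V_\alpha$ is then the whole generalized eigenspace of $\rho(c)$ for $\alpha(c)$. In particular, if $y\in D$ is killed by a power of $\ad c$, then $1\otimes y\in W_\iota$. So $c$ is separating for $K\subseteq D$.

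We shall move from one weight to another by twisting. Let $\alpha$ be a weight of $V\in\mathcal V$. Since $\alpha(K)$ has transcendence degree $r$ over $k$, the field $F$ is algebraic over $\alpha(K)$. So $\alpha$ extends to some $\sigma\in\Aut(F/k)$. Let $V^\sigma$ be $V$ with the same action of $D$ and the new scalar multiplication $a*v=\sigma(a)v$. This module is simple, and a common eigenvector $v\in V_\alpha$ of $\rho(K)$ satisfies $va=a*v$ for all $a\in K$. Hence
\begin{equation}\label{eq:twist}
V^\sigma\in\mathcal V\qquad\text{and}\qquad (V^\sigma)_\iota=V_\alpha .
\end{equation}

Now take any $x_1,\ldots,x_m\in D$ and put $X=c+t_1x_1+\cdots+t_mx_m$. For a module $V$, we let $\lambda$ act on $V[T]=F[T]\otimes_FV$ as right multiplication by $X$. We call a monic irreducible $P\in F[T,\lambda]$ \emph{spectral} for $V$ if it kills a nonzero element of $V[T]$.

\begin{lem}\label{lem:spectral}
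Let $V,V'\in\mathcal V$.
\begin{enumerate}[\rm (a)]
\item Each element of $V[T]$ is killed by a product of polynomials that are spectral for $V$.
\item If $P$ is spectral for $V$, then each root of $P(0,\lambda)$ is an eigenvalue of $\rho(c)$ on $V$.
\item If $P$ is spectral for $V$, $P'$ is spectral for $V'$, and $P(0,c)=P'(0,c)=0$, then $P'=\gamma(P)$ for some $\gamma\in\Aut(F/K)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $v\in D[T]$. By Lemma \ref{lem:generic}(c) and \eqref{eq:cyclic}, the elements $vX^i$ span a finite-dimensional left $K(T)$-space. So they all lie in $U[T]$ for some finite-dimensional $K$-subspace $U$ of $D$. As $K[T]$ is noetherian, $v$ is killed by a monic element of $K[T,\lambda]$. Each monic irreducible factor of a monic annihilator of least degree kills a nonzero element of $D[T]$.

The images of the elements of $D[T]$ span $V[T]$ over $F$. So each element of $V[T]$ has a monic annihilator in $F[T,\lambda]$, and factoring one of least degree proves (a).

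(b) Introduce new indeterminates $t$ and $S=\{s_1,\ldots,s_m\}$, and substitute $t_j=ts_j$. This substitution is injective. It preserves the irreducibility of monic polynomials, because $F(S,t)$ is purely transcendental over $F(ts_1,\ldots,ts_m)$; the same holds with $K$ in place of $F$. Apply Lemma \ref{lem:special} with $L=F(S)$ and $Q=(F(S)\otimes_FV)[t]$. It shows that each root of $P(0,\lambda)$ is an eigenvalue of $\rho(c)$ on $F(S)\otimes_FV$, and hence on $V$.

(c) Let $P$ kill $0\ne w\in V[T]$. By the proof of (a), $w$ is killed by a product of monic irreducible elements of $K[T,\lambda]$, each of which kills a nonzero element of $D[T]$. Since $V[T]$ is torsion-free over $F[T]$, the polynomial $P$ divides one of these, say $f$. In the same way $P'$ divides such a polynomial $g$. We have $f(0,c)=g(0,c)=0$. The monic irreducible factors of $f$ over $F$ are conjugate under $\Aut(F/K)$, so it suffices to show that $f=g$.

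We substitute $t_j=ts_j$ and apply Lemma \ref{lem:unique} with $\Delta=D(S)$, $L=K(S)$ and $x=\sum s_jx_j$. By Lemma \ref{lem:generic}(c), it only remains to check that $c$ is separating for $L\subseteq\Delta$.

Let $y\in\Delta$ be killed by a power of $\ad c$. By Lemma \ref{lem:generic}(b) we can write $y=p^{-1}u$ with $p\in K[S]$ and $u\in D[S]$. The coefficients of $u$ are then killed by a power of $\ad c$. Hence the set $L'$ of those $a\in L$ for which a power of $\ad a$ kills $y$ contains $K$, and it clearly contains $S$. The left and right multiplications $l_a,r_a$ by elements of $L$ all commute, and
\[
\ad(a-b)=\ad a-\ad b,\qquad \ad(ab)=l_a\ad b+r_b\ad a,\qquad \ad(a^{-1})=-l_a^{-1}r_a^{-1}\ad a .
\]
So $L'$ is a field, and therefore $L'=L$.
\end{proof}

\begin{prop}\label{prop:finite}
Some $V\in\mathcal V$ has only finitely many weights.
\end{prop}

\begin{proof}
Since $D_c$ is torsion and $Y$ is finite, there is a nonzero $g=\sum g_j\lambda^j\in K[\lambda]$ with $\sum g_jyc^j=0$ for all $y\in Y$. Let $\Gamma$ be the set of roots of $g$ in $F$. It is finite and stable under $\Aut(F/K)$, and it contains $c$ because $1\in Y$.

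We first show that, for $V\in\mathcal V$, a weight $\alpha$ of $V$, and $y\in Y$,
\begin{equation}\label{eq:adjacent}
V_\alpha\, y\subseteq\bigoplus\{V_{\alpha'}:\ \alpha'(c)\text{ is a root of }\alpha(g)\}.
\end{equation}
The map $V_\alpha[\lambda]\to V$ given by $v\lambda^j\mapsto vyc^j$ intertwines $\lambda$ with $\rho(c)$. It vanishes on the image of the operator $\Phi=\sum\rho(g_j)\lambda^j$. Now $\Phi-\alpha(g)$ is locally nilpotent on $V_\alpha[\lambda]$ and commutes with $\alpha(g)$. So for $v\in V_\alpha$, some $\alpha(g)^iv$ lies in the image of $\Phi$. Thus $vy$ is killed by a power of $\alpha(g)(\rho(c))$, which proves \eqref{eq:adjacent}.

Choose $V\in\mathcal V$ for which the number $n$ of distinct eigenvalues of $\rho(c)$ lying in $\Gamma$ is as large as possible. Let $\beta_1=c,\beta_2,\ldots,\beta_n$ be these eigenvalues, with eigenvectors $v_1,\ldots,v_n$. The division algebra $\End_R(V)$ has at most countable dimension over the uncountable algebraically closed field $F$, so it equals $F$ \cite{A1}. By the density theorem there is $z=\sum_{j=1}^m\xi_j\otimes x_j\in R$ with $v_iz=v_{i+1}$, the indices being read modulo $n$. We use these elements $x_j$ to define $X$.

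The substitution $t_j=t\xi_j$ turns the action of $X$ into that of $c+tz$. This operator preserves the $F(t)$-span of $v_1,\ldots,v_n$, and its characteristic polynomial there is
\[
\chi=(\lambda-\beta_1)\cdots(\lambda-\beta_n)-t^n .
\]
By Eisenstein's criterion at $\lambda-\beta_1$, the polynomial $\chi$ is irreducible in $F[t,\lambda]$. Hence it is the minimal polynomial of $v_1$ over $F(t)$. Lemma \ref{lem:spectral}(a), applied to $v_1$, now shows that $\chi$ divides $P(t\xi,\lambda)$ for some $P$ that is spectral for $V$. As $\chi$ is monic, this divisibility holds in $F[t,\lambda]$. Therefore
\[
P(0,\beta_1)=\cdots=P(0,\beta_n)=0 .
\]

We claim that if $\alpha$ is a weight of $V$ with $P(0,\alpha(c))=0$, and $\beta$ is both an eigenvalue of $\rho(c)$ on $V$ and a root of $\alpha(g)$, then $P(0,\beta)=0$.

Extend $\alpha$ to $\sigma\in\Aut(F/k)$. By \eqref{eq:twist}, $V^\sigma\in\mathcal V$. The polynomial $P'=\sigma^{-1}(P)$ is spectral for $V^\sigma$ and satisfies $P'(0,c)=0$. By Lemma \ref{lem:spectral}(c), $P'=\gamma(P)$ for some $\gamma\in\Aut(F/K)$. So $\gamma(\beta_1),\ldots,\gamma(\beta_n)$ are $n$ distinct roots of $P'(0,\lambda)$ in $\Gamma$. By Lemma \ref{lem:spectral}(b) they are eigenvalues of $\rho(c)$ on $V^\sigma$. By the maximality of $n$, they are its only eigenvalues in $\Gamma$. But $\sigma^{-1}(\beta)$ lies in $\Gamma$ and is an eigenvalue of $\rho(c)$ on $V^\sigma$. Hence $P'(0,\sigma^{-1}(\beta))=0$, and applying $\sigma$ proves the claim.

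Let $U$ be the sum of the spaces $V_\alpha$ with $P(0,\alpha(c))=0$. It contains $v_1$. By \eqref{eq:adjacent} and the claim it is stable under $Y$, and so it is a submodule by \eqref{eq:stable}. Thus $U=V$. Since $P(0,\lambda)$ is monic, it has finitely many roots, and so $V$ has finitely many weights.
\end{proof}

\begin{lem}\label{lem:jordan}
If $V\in\mathcal V$ has only finitely many weights, then $\rho(c)$ satisfies a nonzero polynomial over $F$ on $V$.
\end{lem}

\begin{proof}
Fix a weight $\omega$ of $V$. It suffices to show that $\rho(c)-\omega(c)$ is nilpotent on $V_\omega$.

Suppose first that the characteristic is zero. If some $y\in D$ has $u=(\ad c)(y)\ne0$ and $(\ad c)(u)=0$, then $w=yu^{-1}$ satisfies $cw-wc=1$. Applying $\ad c$ to a monic left equation of least degree for $w$ over $K$ gives a nontrivial equation of smaller degree, which is impossible. So every element of $D$ killed by a power of $\ad c$ commutes with $c$. Hence $\rho(c)$ acts as the scalar $c$ on $W_\iota$, and so on $V'_\iota$ for all $V'\in\mathcal V$. By \eqref{eq:twist}, it acts as $\omega(c)$ on $V_\omega$.

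Suppose now that the characteristic is $p>0$. Choose a power $q$ of $p$ such that $e=\omega(c)^q$ is separable over $\alpha(K)$ for each of the finitely many weights $\alpha$. Let $g_\alpha\in K[\lambda]$ be such that $\alpha(g_\alpha)$ is the minimal polynomial of $e$ over $\alpha(K)$. In particular $g_\omega=\lambda-c^q$.

The space $V_\alpha$ is a module over $\mathcal O=F[[z_1,\ldots,z_r]]$, with $z_i$ acting as $\rho(c_i)-\alpha(c_i)$. The right action of $K$ factors through the embedding $K\to\mathcal O$ given by $c_i\mapsto\alpha(c_i)+z_i$. By Hensel's lemma, the image of $g_\alpha$ under this embedding has a root in $\mathcal O$ with constant term $e$. Let $\theta\in\End_F(V)$ act on each $V_\alpha$ by this root. Then $\theta$ commutes with $\rho(K)$ and is algebraic over $\rho(K)$. Moreover $\nu=\theta-e$ is locally nilpotent, and $\nu=(\rho(c)-\omega(c))^q$ on $V_\omega$. We show that $\nu$ is nilpotent.

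We compose operators from left to right. Let $y\in Y$. Right multiplications by the $c_i$ commute and are locally finite, so $KyK$ is a finite-dimensional left $K$-space by \eqref{eq:stable}; compare \cite[Proposition 3.3]{BR}. Therefore
\[
E=\sum_{i,j\ge0}\theta^i\rho(KyK)\theta^j
\]
is a finite-dimensional left $\rho(K)$-space. The map $\delta=\ad\theta=\ad\nu$ is a $\rho(K)$-linear operator on $E$. So $h(\delta)\delta^s=0$ for some $s\ge0$ and some polynomial $h$ over $\rho(K)$ with constant term $1$.

Let $U$ be a finite-dimensional $\rho(K)$-stable subspace of $V$. It is the sum of its weight spaces, which are $\mathcal O$-submodules, so it is stable under $\nu$. On $\Hom_F(U,V)$ the operator $\delta$ is locally nilpotent and commutes with the left action of $\rho(K)$. So $h(\delta)$ is injective on $\Hom_F(U,V)$. As these subspaces $U$ cover $V$, the operator $h(\delta)$ is injective on $E$. Thus $\delta^s=0$ on $E$.

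For a sufficiently large power $q'$ of $p$, the operator $\ad(\nu^{q'})=\delta^{q'}$ therefore kills $\rho(y)$ for all $y\in Y$. So $\nu^{q'}$ commutes with $\rho(D)$. It is then a locally nilpotent endomorphism of the simple module $V$, and hence is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c_1,\ldots,c_r$ be a transcendence basis of $K$ over $k$. Each nonzero polynomial over $K$ divides a nonzero polynomial over $k(c_1,\ldots,c_r)$, so $D$ is left algebraic over the latter field.

Suppose that $r\ge1$. We are then in the setting fixed above. Proposition \ref{prop:finite} and Lemma \ref{lem:jordan} give a nonzero module annihilated by some $\sum a_i\otimes c^i$, where the $a_i\in F$ are not all zero. This element of $R$ is nonzero because $c$ is transcendental over $k$. That contradicts the simplicity of $R$. Hence $r=0$ and $D$ is algebraic over $k$.

If $K$ is finitely generated over $k$, it follows that $[K:k]<\infty$. If $K$ is also a maximal subfield, then $[D:k]=[K:k]^2$ by \cite[(15.8)]{Lam}.
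\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:noeth}]
We may assume that $Q(A)$ is left algebraic over a maximal subfield $K$. Bell \cite[Corollary 1.3]{B} proved that, under our hypotheses on $A$ and $k$, every subfield of $Q(A)$ containing $k$ is finitely generated over $k$. So each finite subset of $Q(A)$ lies in a finitely generated division $k$-subalgebra $E$ containing $K$. We have $k\subseteq Z(E)\subseteq K$, and Theorem \ref{thm:main} gives $[E:Z(E)]<\infty$. If $A$ is finitely generated, we may take $E=Q(A)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
(a) By \cite[Theorem 1.2]{BR}, if $Q(A)$ contains no free $k$-algebra on two generators, then it is left algebraic over every maximal subfield. Corollary \ref{cor:noeth} now applies.

(b) We use two more results of Bell and Rogalski. First, a division algebra over an uncountable field of characteristic zero that contains no free algebra on two generators is left or right algebraic over the centralizer of any nonzero element \cite[Theorem 1.1]{BR}. Second, a division $k$-algebra that is algebraic on one side over a subfield finitely generated over $k$ is algebraic over it on both sides \cite[Proposition 3.3]{BR}.

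Suppose that $D$ contains no free $k$-algebra on two generators. Choose a maximal family of commuting elements that are algebraically independent over $k$. By hypothesis it is finite, say $a_1,\ldots,a_r$. Put $K=k(a_1,\ldots,a_r)$, and let $D_i$ be the centralizer of $a_1,\ldots,a_i$, so that $D_0=D$. We show by descending induction that $D_i$ is algebraic over $K$ on both sides. For $i=r$ this follows from maximality.

Assume it for $D_i$, where $i\ge1$. By the first result, $D_{i-1}$ is algebraic over $D_i$ on one side, and by symmetry we may take this to be the left. Given $x\in D_{i-1}$, choose a nonzero $f=\sum f_j\lambda^j\in D_i[\lambda]$ with $\sum f_jx^j=0$. Let $E$ be the division algebra generated by $K$ and the $f_j$. Lemma \ref{lem:generic}(b), applied to $f^{-1}\in E(\lambda)$, shows that some nonzero left multiple of $f$ in $E[\lambda]$ lies in $K[\lambda]$. So $x$ is left algebraic over $K$. The second result completes the induction.

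Thus $D$ is left algebraic over the field $Z(D)(a_1,\ldots,a_r)$. By Theorem \ref{thm:main}, $D$ is algebraic over $Z(D)$.
\end{proof}

\section{Problems}

We have not been able to remove the hypotheses on the cardinality of $k$ and on the transcendence degree of $K$ from Theorem \ref{thm:main}. This leaves the following questions.

\begin{enumerate}
\item Do Theorem \ref{thm:main} and Corollary \ref{cor:noeth} hold over countable fields? The main obstacle to our method is Lemma \ref{lem:generic}.
\item Does Theorem \ref{thm:main} hold when $K$ has infinite transcendence degree over $k$? In that case we do not know how to find a separating element.
\item Is a finitely generated division algebra that is algebraic over an uncountable center finite-dimensional over it? A positive answer would give $[D:k]<\infty$ in all cases of Theorem \ref{thm:main}.
\end{enumerate}

\end{document}
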